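\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{epigraph}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{construction}[subsubsection]{Construction}
\numberwithin{equation}{subsection}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Tan}{\mathbf{T}}
\newcommand{\Cot}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\DMod}{\mathrm{D}}
\newcommand{\Coh}{\mathrm{Coh}}
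\newcommand{\ICoh}{\mathrm{IndCoh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\dgCat}{\mathrm{dgCat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\oblv}{\mathrm{oblv}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\lmod}{\textrm{-mod}}
\newcommand{\MOD}{\textbf{-mod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Sheared D-modules via matrix factorizations]
{Sheared D-modules and Hochschild cochains via matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beraldo, Lin and Reeves proved that ind-coherent sheaves on a quasi-smooth scheme give a Morita equivalence between sheared D-modules on the scheme of singularities and categorified Hochschild cochains. We give a short proof, including the construction of the action.

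Locally, a coherent sheaf is a matrix factorization, so its derived endomorphisms form a matrix algebra with a differential. We deduce the theorem from this model and Kashiwara's lemma. The argument does not use the crystal structure on the category of singularities, 1-affineness, or the functoriality of singular support.
\end{abstract}

\maketitle

\tableofcontents

\epigraph{More is in vain when less will serve.}{Isaac Newton, \emph{Principia}, Book III}

\section{Introduction}

\subsection{Motivation}

\subsubsection{} Let $Z$ be a quasi-smooth scheme. Functions on its scheme of singularities $\Sing(Z)$ act on coherent sheaves by cohomology operators, and Arinkin and Gaitsgory used them to define singular support \cite{AG15}. These operators can be categorified in two ways. One is Beraldo's monoidal category $\HH(Z)$ of modules over Hochschild cochains \cite{Ber21}. The other is the symmetric monoidal category $\DMod(\Sing(Z))^\Rightarrow$ of D-modules, sheared so that the fiber coordinates have cohomological degree $2$.

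\subsubsection{} The main theorem of Beraldo, Lin and Reeves \cite{BLR} is that the two are Morita equivalent. Their proof occupies \cite[\S\S2--4]{BLR}. They extract an action on $\ICoh(Z)$ from the crystal structure \cite{AG18} on the category of singularities of $Z\times\Omega\mathbf{A}^1$. They compute its commutant by proving compatibilities with formal completions and Serre duality. They then verify a criterion of Ben-Zvi, Gunningham and Orem \cite{BGO}, using the rigidity of $\HH(Z)$ and a conservativity theorem from \cite{AG15}. Our aim is to replace these steps by one local computation with matrices.

\subsection{Statement of results}

\subsubsection{} Throughout the paper $Z$ is a quasi-smooth scheme, and
\[
\cA=\DMod(\Sing(Z))^\Rightarrow,\qquad \cM=\ICoh(Z).
\]
We give new proofs of the following two results of \cite{BLR}.

\begin{construction}\label{con:main}
There is a canonical action of $\cA$ on $\cM$.
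\end{construction}

\begin{theorem}\label{thm:main}
The forgetful functor $\End_\cA(\cM)\to\End(\cM)$ is fully faithful, with image $\HH(Z)$. The resulting bimodule $\cM$ gives an equivalence
\[
\HH(Z)\MOD\simeq\DMod(\Sing(Z))^\Rightarrow\MOD,
\qquad \cC\mapsto\cC\otimes_{\HH(Z)}\cM.
\]
\end{theorem}

We check in \S\ref{ss:compare} that our action is the one constructed in \cite{BLR}. The extension to stacks and the trace computations of that paper are not treated here.

\subsubsection{The argument} Locally, $Z$ is the derived zero locus of polynomials $f_1,\dots,f_n$ in $k[x]=k[x_1,\dots,x_m]$. Put $P=k[x][\xi_1,\dots,\xi_n]$, with $\xi_i$ in degree $2$. A generator of $\Coh(Z)$ is represented by a matrix factorization of $\sum f_i\xi_i$. Hence $\cM$ is the category of modules over a dg algebra $\Lambda$ whose underlying graded algebra is a matrix algebra over $P$. Three properties of $\Lambda$ give the three parts of the proof.
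\begin{itemize}
\item The $\xi_i$ act on cohomology by Atiyah classes, which do not depend on coordinates. This is enough to glue the local actions of $\cA$.
\item As for any matrix algebra, $\Lambda\otimes_P\Lambda^{\op}\simeq\End_P(\Lambda)$. The left side generates the $\cA$-linear endofunctors of $\cM$, and the right side is built from the identity functor. This gives $\End_\cA(\cM)=\HH(Z)$.
\item The $P$-module $\Lambda$ is perfect, with support $\Sing(Z)$. This makes $\Fun_\cA(\cM,-)$ conservative, and the Morita equivalence follows.
\end{itemize}

\subsection{Examples}

\subsubsection{A shifted vector space} Take $m=0$ and all $f_i=0$. The skyscraper sheaf is a generator and $\Lambda=P$. In this case our model is ordinary Koszul duality.

\subsubsection{The dual numbers} Take $Z=\Spec k[x]/(x^2)$. The skyscraper sheaf corresponds to the factorization
\[
\delta=\begin{pmatrix}0&x\\ \xi x&0\end{pmatrix},\qquad \delta^2=\xi x^2,
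\]
and $\Lambda$ is the algebra of $2\times2$ matrices over $k[x,\xi]$ with differential $[\delta,-]$. Its cohomology is free of rank two over $k[\xi]$. It is supported on the line $x=0$, which is the reduced scheme of $\Sing(Z)$.

\subsection{Miscellanea}

\subsubsection{} Several ingredients are borrowed. That Kashiwara's lemma makes linearity over D-modules a property of a functor is observed in \cite[\S2.4]{BLR}. The use of supports along a graph goes back to \cite{AG18}. Lemma \ref{lem:lift} is an elementary relative of the lifting criterion in \cite[Appendix A]{BLR}. The action on a global complete intersection, obtained by forgetting from D-modules to $P$-modules, is due to Beraldo \cite[\S2.2]{Ber20}. We prove what we need of all these. A related crystal structure on matrix factorizations is constructed in \cite{HHR}.

\subsubsection{} The resolution in \S\ref{ss:mf} comes from the homological algebra of complete intersections \cite{Eis,AB}; see \cite{Pol} for the derived case and \cite{Isik} for a geometric form of the resulting equivalence. The relation between cohomology operators and Atiyah classes is also known (see \cite[\S2]{ILLP}), as is the Koszul factorization of a residue field (see \cite{Dyc}). Proposition \ref{prop:local}(b) is To\"en's definition of a derived Azumaya algebra \cite{Toen}, without the requirement of full support. Our contribution is to show that these local facts suffice for Construction \ref{con:main} and Theorem \ref{thm:main}.

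\subsection{Conventions}

\subsubsection{} The ground field $k$ has characteristic zero. Schemes are derived, almost of finite type, and quasi-compact, as in \cite{BLR}. They need not be separated. We write $\dgCat$ for the $\infty$-category of presentable dg categories and continuous functors, and $\Fun$ for its internal Hom. The notation $\langle c_\alpha\rangle$ means the full subcategory generated by the objects $c_\alpha$ under shifts and colimits. We use the basic formalism of $\ICoh$ and D-modules from \cite{Gai,GR14,GR17}.

\subsubsection{} Shearing is a symmetric monoidal autoequivalence of the $2$-category of dg categories with a weak $\Gm$-action \cite[\S A.2]{AG15}. It therefore preserves equivariant module structures and adjunctions. On modules over a graded ring, it moves the weight $i$ part of the ring to cohomological degree $2i$. We denote a graded ring and its shearing by the same letter.

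\subsubsection{} The category $\HH(Z)$ consists of the ind-coherent sheaves on the formal completion $(Z\times Z)^\wedge_Z$ whose $!$-restriction to the diagonal lies in $\QCoh(Z)\otimes\omega_Z$. Its convolution action embeds it as a full monoidal subcategory of $\ICoh(Z\times Z)\simeq\End(\cM)$. Left and right $\HH(Z)$-modules are identified by swapping the factors.

The functor $\cF\mapsto\Delta_*(\cF\otimes\omega_Z)$ takes $\QCoh(Z)$ into $\HH(Z)$, by the PBW filtration on $\Delta^!\Delta_*$. Its image generates, because $\Delta^!$ is conservative on the formal completion. This is the usual description of $\HH(Z)$ as modules over Hochschild cochains \cite[\S1.3]{Ber21}. Thus
\begin{equation}\label{eq:H}
\HH(Z)=\langle\,\cF\otimes(-) : \cF\in\QCoh(Z)\,\rangle\subset\End(\cM).
\end{equation}
We use nothing else about $\HH(Z)$.

\subsubsection{}\label{sss:quoted} We quote three further general results.
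\begin{itemize}
\item[(Q1)] For an affine scheme $U$, one object generates $\Coh(U)$ as a thick subcategory. For classical $U$ this is \cite[Theorem 7.38]{Rou}. In general, push a generator forward from the classical truncation and filter by cohomology sheaves.
\item[(Q2)] Let $P$ be a polynomial ring on finitely many generators of even degree, with zero differential. Let $L$ be a perfect dg $P$-module and $I$ the annihilator of $H^*(L)$. Then $\langle L\rangle$ consists of all dg modules with $I$-power torsion cohomology. This is the graded Hopkins--Neeman theorem \cite[Theorems 4.2 and 8.1]{BIK}.
\item[(Q3)] On a Noetherian space of finite dimension, the global sections of a sheaf of $\infty$-categories are the limit of its values on any basis. Indeed, the colimit of the basic opens has contractible stalks, and sheaves on such a space are hypercomplete \cite[\S\S7.2.1, 7.2.4]{HTT}.
\end{itemize}

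\section{Linear functors}\label{s:linear}

This section collects the formal consequences of Kashiwara's lemma.
\begin{itemize}
\item In \S\ref{ss:supports} we define supports in a category acted on by sheared D-modules.
\item In \S\ref{ss:linearity} we express linearity of a functor as a support condition.
\end{itemize}

\subsection{Supports}\label{ss:supports}

\subsubsection{} For a scheme $X$ with a $\Gm$-action, write $\cD(X)=\DMod(X)^\Rightarrow$, with monoidal unit $\one$. All maps and subschemes in this section are $\Gm$-equivariant. The following standard facts about D-modules hold equivariantly, and so survive shearing.
\begin{itemize}
\item[(D1)] We have $\cD(X)\otimes\cD(Y)\simeq\cD(X\times Y)$, and the multiplication of $\cD(X)$ is $\Delta^!$.
\item[(D2)] If $i:Y\to X$ is a closed (resp.\ open) embedding, then $i^!$ has a fully faithful $\cD(X)$-linear left (resp.\ right) adjoint $i_*$. The formation of $e_Y=i_*\one$ commutes with pullback. For closed $Y$ there is an exact triangle $e_Y\to\one\to e_{X\setminus Y}$.
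\item[(D3)] Let $E=\Spec P$ be an affine space with a linear $\Gm$-action, so that $\cD(E)$ is the category of modules over a sheared Weyl algebra. The functor $\oblv:\cD(E)\to P\lmod$ is symmetric monoidal, and takes $e_{\{g\neq0\}}$ to $P[g^{-1}]$ for homogeneous $g$. It has a $\cD(E)$-linear left adjoint $\ind$, and $\ind(P)$ generates $\cD(E)$.
\end{itemize}

\subsubsection{}\label{sss:support} An object $c$ of a $\cD(X)$-module is \emph{supported on} a closed subset $Y$ if $e_{X\setminus Y}\otimes c=0$. In that case $e_Y\otimes c\simeq c$. If the action factors through pullback along $X'\to X$, this is equivalent to being supported on the preimage of $Y$ in $X'$.

Suppose that $X=E$, that the action factors through $\oblv$, and that $Y$ is cut out by homogeneous elements $g_1,\dots,g_r$. Then $e_Y$ is the tensor product of the $e_{\{g_a=0\}}$. So $c$ is supported on $Y$ if and only if $c[g_a^{-1}]=0$ for every $a$.

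\begin{lemma}\label{lem:kashiwara}
Let $i:Y\to X$ be a locally closed embedding and $\cC$ a $\cD(X)$-module. Evaluation at the unit
\[
\Fun_{\cD(X)}(\cD(Y),\cC)\to\cC
\]
is fully faithful. If $Y$ is closed, its image consists of the objects supported on $Y$. In particular, if every object is supported on $Y$, then the action factors through $\cD(Y)$.
\end{lemma}

\subsubsection{Proof} The functor is precomposition with $i^!$. By (D2), $i^!$ is a composite of two linear functors, each having a linear adjoint that is a section via the unit or counit. Precomposition with such a functor is fully faithful. If $Y$ is closed, precomposition with $i_*$ is the right adjoint, and the resulting idempotent comonad on $\cC$ is $e_Y\otimes(-)$. \qed

\subsection{Linearity as a support condition}\label{ss:linearity}

\subsubsection{} Let $\cC$ and $\cN$ be $\cD(X)$-modules. Then $\cD(X\times X)$ acts on $\Fun(\cC,\cN)$, with $a\boxtimes b$ sending $F$ to $b\otimes F(a\otimes-)$.

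\begin{proposition}\label{prop:linear}
\leavevmode
\begin{itemize}
\item[(a)] The functor $\Fun_{\cD(X)}(\cC,\cN)\to\Fun(\cC,\cN)$ is fully faithful. If $X$ is separated, its image consists of the functors supported on the diagonal.
\item[(b)] If $\cC$ is dualizable in $\dgCat$, then $\Fun_{\cD(X)}(\cC,-)$ commutes with colimits and with tensoring by dg categories.
\end{itemize}
\end{proposition}

\subsubsection{Proof} For (a), apply Lemma \ref{lem:kashiwara} to the diagonal, using
\[
\Fun_{\cD(X)}(\cC,\cN)\simeq\Fun_{\cD(X\times X)}\big(\cD(X),\Fun(\cC,\cN)\big).
\]
For (b), tensor the identity of bimodule maps $\Delta^!\Delta_*\simeq\id$ with $\cC$ over $\cD(X)$. This exhibits $\cC$ as a retract of the free module $\cD(X)\otimes\cC$. Hence $\Fun_{\cD(X)}(\cC,-)$ is a retract of $\Fun(\cC,-)\simeq\cC^\vee\otimes(-)$, which has both properties. \qed

\begin{lemma}\label{lem:lift}
Let $I$ be a poset and $(\cC_i)_{i\in I}$ a diagram in $\dgCat$. Suppose that each $\cC_i$ is given an action of $\cD(X)$ and that each transition functor is linear. Then the diagram lifts uniquely to a diagram of $\cD(X)$-modules with these values.
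\end{lemma}

\subsubsection{Proof} Let $I'$ be the full subcategory of $I\times_{\dgCat}\cD(X)\MOD$ on the given objects. By Proposition \ref{prop:linear}(a), the projection $I'\to I$ is a monomorphism on mapping spaces. The mapping spaces of $I$ are empty or contractible, and every arrow of $I$ lifts. So $I'\to I$ is an equivalence, and a lift is an inverse to it. \qed

\section{The local model}\label{s:local}

This section contains all of the geometry in the proof.
\begin{itemize}
\item In \S\ref{ss:charts} we state the local result, Proposition \ref{prop:local}.
\item In \S\ref{ss:mf} we represent coherent sheaves by matrix factorizations.
\item In \S\ref{ss:local-proof} we read off the proposition from this representation.
\end{itemize}

\subsection{Charts}\label{ss:charts}

\subsubsection{} A \emph{presentation} of an open subscheme $U\subset Z$ is an isomorphism $U\simeq\Spec A$, where $A$ is a Koszul algebra:
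\[
S=k[x_1,\dots,x_m],\qquad A=S[\epsilon_1,\dots,\epsilon_n],\qquad |\epsilon_i|=-1,\quad d\epsilon_i=f_i\in S.
\]
A \emph{chart} is an open subscheme that admits a presentation. Charts cover $Z$ because it is quasi-smooth. A principal open $\{g\neq0\}$ of a chart is a chart: add a variable $t$ and the equation $tg-1$. Hence the charts form a basis.

\subsubsection{} The classical scheme underlying $\Sing(U)$ is
\[
X=\Spec R,\qquad R=\Sym_{H^0(A)}H^1(\Tan_A).
\]
Given a presentation, put
\[
P=S[\xi_1,\dots,\xi_n],\qquad E=\Spec P,\qquad w=\sum_i f_i\xi_i,
\]
with $\xi_i$ of weight $1$, and hence of cohomological degree $2$. Sending $\xi_i$ to the class of the derivation $\partial/\partial\epsilon_i$ gives
\[
R\simeq P\big/\big(f_i,\ \textstyle\sum_i\xi_i\,\partial f_i/\partial x_j\big).
\]
Thus $X\subset E$ is the critical locus of $w$.

\subsubsection{}\label{sss:atiyah} Every $G\in\Coh(U)$ has an Atiyah class $G\to\Cot_U\otimes G[1]$. It is independent of the presentation and compatible with pullback \cite[IV.2.3]{Ill}, \cite[\S3]{BF}. Contracting with it gives an $H^0(A)$-linear map
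\[
\at_G:H^1(\Tan_A)\to\Ext^2(G,G),
\]
which commutes with restriction to smaller charts.

This map is computed as follows. Let $v$ be a closed derivation of $A$ of degree $1$, and $\widetilde G$ a semi-projective resolution of $G$. Choose a $k$-linear operator $\nabla$ on $\widetilde G$ of degree $1$ with $[\nabla,a]=v(a)$ for all $a\in A$. Then $\at_G(v)$ is the class of $-[d,\nabla]$. This formula fixes our sign convention.

\begin{proposition}\label{prop:local}
A presentation of $U$ determines a $P$-linear structure on the dg category $\Coh(U)$ with the following properties. Let $G\in\Coh(U)$, and let $\Lambda$ be its dg $P$-algebra of endomorphisms.
\begin{itemize}
\item[(a)] The map $P\to H^*(\Lambda)$ factors through a homomorphism
\[
\chi_G:R\to\Ext^*(G,G),
\]
given by scalar multiplication on $H^0(A)$ and by $\at_G$ on $H^1(\Tan_A)$.
\item[(b)] The $P$-module $\Lambda$ is perfect, and left and right multiplication give an isomorphism $\Lambda\otimes_P\Lambda^{\op}\simeq\End_P(\Lambda)$. Here both sides are derived.
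\item[(c)] If $G$ generates $\Coh(U)$, then the annihilator of $H^*(\Lambda)$ in $P$ has zero set $X$.
\end{itemize}
\end{proposition}

\subsection{Matrix factorizations}\label{ss:mf}

\subsubsection{} For the rest of \S\ref{s:local} we work with explicit complexes. Tensor products and Homs are underived, and we use the Koszul sign rule.

Call a dg $A$-module $G$ \emph{finite} if it is finitely generated and projective as a graded $S$-module. For such a module, put
\[
G_P=P\otimes_SG,\qquad \delta_G=d_G+\sum_i\xi_i\epsilon_i.
\]
The $\epsilon_i$ anticommute and $[d_G,\epsilon_i]=f_i$, so $\delta_G^2=w$. Let $\MF$ be the $P$-linear dg category whose objects are the finite modules, with
\[
\MF(G,G')=\Hom_P(G_P,G'_P),\qquad d\phi=\delta_{G'}\phi-(-1)^{|\phi|}\phi\,\delta_G.
\]

\subsubsection{} Let $K=A[y_1,\dots,y_n]$ with $|y_i|=-2$, and let $\xi_i$ act on $K$ by $\partial/\partial y_i$. The operator $\delta_K=d_A-\sum_i\xi_i\epsilon_i$ has square $-w$. Therefore
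\[
\widetilde G=K\otimes_PG_P=(A\otimes_SG)[y],\qquad d=\delta_K\otimes1+1\otimes\delta_G,
\]
is a complex. It is a dg $A$-module through the factor $K$, and $\phi\mapsto1\otimes\phi$ makes $G\mapsto\widetilde G$ a dg functor on $\MF$. As a graded module, $\widetilde G$ is induced from the bounded above projective $S$-module $G[y]$, so it is semi-projective.

\begin{lemma}\label{lem:mf}
There is a quasi-isomorphism $\widetilde G\to G$, and $G\mapsto\widetilde G$ is an equivalence $\MF\simeq\Coh(U)$.
\end{lemma}

\subsubsection{Proof} Define $\widetilde G\to G$ by setting $y=0$ and multiplying. The operators $\eta_i=1\otimes\epsilon_i-\epsilon_i\otimes1$ on $A\otimes_SG$ are closed. They identify this complex with $k[\eta]\otimes_kG$, where $k[\eta]$ is an exterior algebra. Hence, as complexes,
\begin{equation}\label{eq:koszul}
\widetilde G\simeq\Big(k[\eta][y],\ \sum_i\eta_i\,\partial/\partial y_i\Big)\otimes_kG.
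\end{equation}
The first factor is the Koszul resolution of $k$ over $k[\eta]$. So $\widetilde G\to G$ is a quasi-isomorphism.

Next consider
\[
\MF(G,G')\to\Hom_A(\widetilde G,\widetilde{G'})\to\Hom_A(\widetilde G,G')=\Hom_S(G[y],G').
\]
The second map is a quasi-isomorphism. The composite is induced by the pairing of $k[\xi]$ with $k[y]$, and it is bijective because $G$ and $G'$ are bounded. So the functor is fully faithful.

Finally, a coherent $A$-module has a bounded above semi-free resolution $F$ with finitely many generators in each degree. For $N\gg0$, the quotient dg module $\tau^{\geq-N}F$ is quasi-isomorphic to $F$. Its terms are finitely generated over $S$, and all but the lowest are free. The lowest is a high syzygy, so it is projective by Hilbert's syzygy theorem. Thus every coherent module is quasi-isomorphic to a finite one. \qed

\subsection{Proof of Proposition \ref{prop:local}}\label{ss:local-proof}

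\subsubsection{} We give $\Coh(U)$ the $P$-linear structure of $\MF$. We may assume that $G$ is finite, so that $\Lambda=\End_P(G_P)$.

\subsubsection{Proof of (a)} Elements of $S$ act on $\widetilde G$ by scalars. Let $\nabla$ be the operator $\partial/\partial\epsilon_i$ on the factor $K$ of $\widetilde G$. It anticommutes with $d_A\otimes 1$ and with $1\otimes\delta_G$, so $[d,\nabla]=-\xi_i$. Hence $\xi_i$ acts by $\at_G(\partial/\partial\epsilon_i)$. Since scalars act through $H^0(A)$ and $\at_G$ is $H^0(A)$-linear, the relations defining $R$ map to zero.

\subsubsection{Proof of (b)} As a graded algebra, $\Lambda$ is the endomorphism algebra of a finitely generated projective $P$-module. So the chain map $\Lambda\otimes_P\Lambda^{\op}\to\End_P(\Lambda)$ is bijective.

It remains to show that $\Lambda$ is homotopy equivalent to a semi-free $P$-module. Then both sides compute their derived versions, and $\Lambda$ is perfect because $\Hom_P(\Lambda,-)$ commutes with direct sums. Let $N$ be the cone of a semi-free resolution of $\Lambda$. It is acyclic, and projective as a graded module. Its module of cycles $C$ fits into an exact sequence
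\[
0\to C\to N\to C[1]\to0.
\]
Up to shift, $C$ is therefore an arbitrarily high syzygy of itself. Since $P$ has finite global dimension, $C$ is projective. So the sequence splits and $N$ is contractible.

\subsubsection{Proof of (c)} By (a), the annihilator contains the ideal of $X$. Conversely, let $p$ be a homogeneous element of the annihilator. Let $(z,\zeta)$ be a closed point of $X$, with residue field $k'$. We must show that $p(z,\zeta)=0$.

Write $f_i=\sum_jg_{ij}\,(x_j-z_j)$ in $k'[x]$, so that $g_{ij}(z)=(\partial f_i/\partial x_j)(z)$. Consider the Koszul algebra
\[
G'=k'[x][\theta_1,\dots,\theta_m],\qquad |\theta_j|=-1,\quad d\theta_j=x_j-z_j.
\]
It is a finite $A$-module via $\epsilon_i\mapsto\sum_jg_{ij}\theta_j$, and
\[
\delta_{G'}=\sum_j(x_j-z_j)\frac{\partial}{\partial\theta_j}+\sum_j\Big(\sum_i\xi_ig_{ij}\Big)\theta_j.
\]
All the coefficients vanish at $(z,\zeta)$, because this is a critical point of $w$.

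Since $G'$ lies in the thick subcategory generated by $G$, some power of $p$ acts on it by zero. That is, $p^r=[\delta_{G'},h]$ for some $P$-linear $h$. Specialize this identity along the map $P\to k'$ given by $(z,\zeta)$. The module $G'_P$ becomes $(k'\otimes_kk')[\theta]$. The diagonal idempotent of $k'\otimes_kk'$ commutes with $\delta_{G'}$, and cuts out a nonzero summand on which $\delta_{G'}$ vanishes. Hence $p(z,\zeta)^r=0$. \qed

\section{Construction of the action}\label{s:action}

We now carry out Construction \ref{con:main}.
\begin{itemize}
\item In \S\ref{ss:glue} we define the action on charts and glue.
\item In \S\ref{ss:zariski} we record how it localizes on $Z$.
\item In \S\ref{ss:compare}, which is not used afterwards, we compare it with the action of \cite{BLR}.
\end{itemize}

\subsection{Gluing}\label{ss:glue}

\subsubsection{} For a chart $U$, put $\cA_U=\cD(\Sing(U))=\cD(X)$ and $\cM_U=\ICoh(U)$. A presentation makes $\cM_U$ a module over $P\lmod$, and hence over $\cD(E)$ via $\oblv$. By Proposition \ref{prop:local}(a), every coherent sheaf is supported on $X$, and therefore so is every object of $\cM_U$. By Lemma \ref{lem:kashiwara}, the action factors through $\cA_U$. We let $\cA$ act through the restriction $\cA\to\cA_U$.

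\begin{proposition}\label{prop:restriction}
Let $j:U'\to U$ be an inclusion of charts, each with an arbitrary presentation. Then $j^*:\cM_U\to\cM_{U'}$ is $\cA_U$-linear, and hence $\cA$-linear.
\end{proposition}

\subsubsection{Proof} We use primes for the objects attached to $U'$. The actions of $\cD(X\times X)$ and $\cD(E\times E')$ on $\Fun(\cM_U,\cM_{U'})$ both factor through $\cD(X\times X')$. The preimage of the diagonal in $X\times X'$ is the graph of $X'\to X$. Inside $E\times E'$, this graph is cut out by the kernel $J$ of $P\otimes P'\to R'$. By Proposition \ref{prop:linear}(a) and \S\ref{sss:support}, it suffices to show that $j^*[g^{-1}]=0$ for every homogeneous $g\in J$.

Let $G\in\Coh(U)$. The action of $P\otimes P'$ on the functor $j^*$, evaluated at $G$, is the map
\[
P\otimes P'\to\Ext^*(j^*G,j^*G),\qquad p\otimes p'\mapsto j^*\big(\chi_G(p)\big)\cdot\chi_{j^*G}(p').
\]
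By Proposition \ref{prop:local}(a) and \S\ref{sss:atiyah}, we have $j^*(\chi_G(p))=\chi_{j^*G}(p|_{X'})$. So this map factors through $R'$, and $g$ acts on $j^*G$ by zero. The continuous functor $j^*[g^{-1}]$ thus kills every coherent sheaf, so it is zero. \qed

\subsubsection{Execution of Construction \ref{con:main}} Taking $U'=U$ in Proposition \ref{prop:restriction} shows that the action on $\cM_U$ is independent of the presentation. By the same proposition and Lemma \ref{lem:lift}, the diagram $U\mapsto\cM_U$ on the poset of charts lifts uniquely to a diagram of $\cA$-modules. By Zariski descent and (Q3),
\[
\cM\simeq\lim_U\cM_U,
\]
so $\cM$ is an $\cA$-module.

This is the unique action for which all the restrictions $\cM\to\cM_U$ are linear. To see this, apply Lemma \ref{lem:lift} to the diagram with $\cM$ adjoined as a cone point. \qed

\subsection{Zariski localization}\label{ss:zariski}

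\subsubsection{}\label{sss:localize} For an open embedding $j:O\to Z$, abbreviate $e_{\Sing(O)}\in\cA$ to $e_O$. We claim that $e_O$ acts on $\cM$ by $j_*j^*$. Both are localization functors, so it suffices to compare their kernels, and this can be done on a chart $U$. There $O\cap U$ is a finite union of principal opens $\{g_a\neq0\}$ with $g_a\in S$. Both kernels consist of the objects $\cF$ such that $\Ext^*(G,\cF)[g_a^{-1}]=0$ for all $a$ and all coherent $G$.

For an $\cA$-module $\cN$ and a chart $U$, put $\cN_U=\cA_U\otimes_\cA\cN$. By (D2) this is the full subcategory $e_U\otimes\cN$ of $\cN$, and it is functorially an $\cA$-linear retract of $\cN$. By the claim, the notation is consistent when $\cN=\cM$.

\subsubsection{}\label{sss:MV} The unit $\one\in\cA$ lies in the thick subcategory generated by the objects $e_U$, with $U$ a chart. Indeed, if $O$ is a finite union of opens, then by Mayer--Vietoris $e_O$ is a finite limit of the objects attached to their intersections. Apply this first to an open subset of a chart, covered by principal opens, and then to a finite cover of $Z$ by charts.

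In the same way, $\cO_Z$ lies in the thick subcategory of $\QCoh(Z)$ generated by the sheaves $j_*\cO_U$. Since $\cF\otimes j_*\cO_U\simeq j_*j^*\cF$ and $U$ is affine, these sheaves generate $\QCoh(Z)$.

\subsection{Relation to the action of Beraldo--Lin--Reeves}\label{ss:compare}

\subsubsection{} The proof of Proposition \ref{prop:restriction} shows that any $P$-linear structure on $\Coh(U)$ satisfying Proposition \ref{prop:local}(a) gives the same action of $\cA_U$.

For the action of \cite{BLR}, restriction to an open subscheme is linear \cite[\S3.2]{BLR}. On a chart, that action comes from the $P$-linear structure given by scalars and by convolution with $\ICoh(\Spec k[\eta])\simeq k[\xi]\lmod$ \cite[\S3.6]{BLR}. Formula \eqref{eq:koszul} exhibits $\widetilde G$ as the convolution of $G$ with the Koszul resolution of the unit. So $\xi_i$ acts by $\partial/\partial y_i$ in both structures, and the two actions agree by the uniqueness in \S\ref{ss:glue}. Here the sign in Koszul duality is chosen to match \S\ref{sss:atiyah}. The opposite choice twists the action by the automorphism $\xi\mapsto-\xi$, which has no effect on Theorem \ref{thm:main}.

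\section{Morita equivalence}\label{s:morita}

We prove Theorem \ref{thm:main} in three steps.
\begin{itemize}
\item In \S\ref{ss:commutant} we identify $\End_\cA(\cM)$ with $\HH(Z)$.
\item In \S\ref{ss:conservative} we show that $\Fun_\cA(\cM,-)$ is conservative.
\item In \S\ref{ss:end} we conclude by the usual argument of Morita theory.
\end{itemize}
Whenever we work on a chart $U$, we fix a presentation and, using (Q1), a generator of $\Coh(U)$ with endomorphism algebra $\Lambda$. This identifies $\cM_U$, $P$-linearly, with the category of right $\Lambda$-modules. By Proposition \ref{prop:linear}(a), a functor between $\cA_U$-modules is $\cA_U$-linear if and only if it is $\cD(E)$-linear, since the diagonal of $E$ meets $X\times X$ in the diagonal of $X$.

\subsection{The commutant}\label{ss:commutant}

\subsubsection{} By Proposition \ref{prop:linear}(a), $\End_\cA(\cM)$ is a full monoidal subcategory of $\End(\cM)$. It is closed under shifts and colimits.

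\begin{proposition}\label{prop:commutant}
We have $\End_\cA(\cM)=\HH(Z)$.
\end{proposition}

\subsubsection{Proof on a chart} We show that $\End_{\cA_U}(\cM_U)=\langle\id\rangle$. Endofunctors of $\cM_U$ are modules over the $(P\otimes P)$-algebra $\Lambda\otimes_k\Lambda^{\op}$, and the identity functor is $\Lambda$. The linear functors are the modules supported on the diagonal of $E\times E$. These are the modules on whose cohomology the elements
\[
x_j\otimes1-1\otimes x_j,\qquad \xi_i\otimes1-1\otimes\xi_i
\]
act locally nilpotently.

Such modules are generated by the Koszul complex of $\Lambda\otimes_k\Lambda^{\op}$ on these elements. Indeed, if one of them is right orthogonal to this complex, then its own Koszul complex vanishes. One then removes the elements one at a time, since an operator on a nonzero vector space cannot be both invertible and locally nilpotent.

The elements form a regular sequence in $P\otimes P$ with quotient $P$. So this generator is $\Lambda\otimes_P\Lambda^{\op}$. By Proposition \ref{prop:local}(b), there are isomorphisms of bimodules
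\[
\Lambda\otimes_P\Lambda^{\op}\simeq\End_P(\Lambda)\simeq\Lambda\otimes_P\Hom_P(\Lambda,P),
\]
where the bimodule structure on the last term comes from its first factor alone. Since $P$ generates $P\lmod$, the last term lies in $\langle\Lambda\rangle$.

\subsubsection{Proof in general} Let $j:U\to Z$ range over the charts. We show that both sides equal $\langle j_*j^*\rangle$. For $\HH(Z)$ this follows from \eqref{eq:H} and \S\ref{sss:MV}, because $j_*\cO_U\otimes(-)\simeq j_*j^*$.

Each $j_*j^*\simeq e_U\otimes(-)$ is $\cA$-linear. Conversely, let $F$ be $\cA$-linear, and let $F_U$ be the induced $\cA_U$-linear endofunctor of $\cM_U$. By \S\ref{sss:MV}, $F$ lies in the thick subcategory generated by the functors $e_U\otimes F\simeq j_*F_Uj^*$. We have just shown that $F_U\in\langle\id\rangle$, so these functors lie in $\langle j_*j^*\rangle$. \qed

\subsection{Conservativity}\label{ss:conservative}

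\begin{proposition}\label{prop:conservative}
Let $\phi:\cN\to\cN'$ be a map of $\cA$-modules. If
\[
\phi_*:\Fun_\cA(\cM,\cN)\to\Fun_\cA(\cM,\cN')
\]
is an equivalence, then so is $\phi$.
\end{proposition}

\subsubsection{Proof on a chart} Suppose that $Z=U$. Let $\Phi$ be the composite
\[
\cM\longrightarrow P\lmod\xrightarrow{\ \ind\ }\cD(E),
\]
where the first arrow forgets the $\Lambda$-module structure. Since $\Lambda$ is perfect over $P$, that arrow has a continuous $P$-linear right adjoint $\Hom_P(\Lambda,-)$. By (D3), $\Phi$ is therefore a left adjoint in the $2$-category of $\cD(E)$-modules. Applying $\Fun_{\cD(E)}(-,\cN)$ gives an adjunction
\[
\sL:\Fun_\cA(\cM,\cN)\rightleftarrows\cN:\sR,\qquad \sR(u)=\Phi(-)\otimes u,
\]
with $\sL$ the left adjoint. The two functors, the unit and the counit are all natural in $\cN$.

We claim that $\sR$ is conservative. If $\sR(u)=0$, then $\ind(\Lambda)\otimes u=0$. By Proposition \ref{prop:local}(c) and (Q2), the $P$-module $\oblv(e_X)$ lies in $\langle\Lambda\rangle$. Since $u$ is supported on $X$, we get
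\[
0=\ind(\oblv(e_X))\otimes u\simeq\ind(P)\otimes e_X\otimes u\simeq\ind(P)\otimes u.
\]
As $\ind(P)$ generates $\cD(E)$, it follows that $u=\one\otimes u=0$.

Hence the image of $\sL$ generates $\cN$, and likewise for $\cN'$. For $F\in\Fun_\cA(\cM,\cN)$ and $u\in\cN$, the map induced by $\phi$ is the composite of isomorphisms
\[
\Hom(\sL F,u)\simeq\Hom(F,\sR u)\simeq\Hom(\phi_*F,\sR\phi u)\simeq\Hom(\phi\sL F,\phi u).
\]
So $\phi$ is fully faithful. Its image contains the objects $\sL\phi_*F$, which generate $\cN'$. Thus $\phi$ is an equivalence.

\subsubsection{Proof in general} For a chart $U$ we have
\[
\Fun_{\cA_U}(\cM_U,\cN_U)\simeq\Fun_\cA(\cM,\cN_U).
\]
By \S\ref{sss:localize}, the map $\phi_U:\cN_U\to\cN'_U$ is a retract of $\phi$. So $(\phi_U)_*$ is an equivalence, and by the case of a chart so is $\phi_U$. For $u\in\cN$ and $v\in\cN_U$, it follows that
\[
\Hom(u,v)\simeq\Hom(e_U\otimes u,v)\simeq\Hom(e_U\otimes\phi u,\phi v)\simeq\Hom(\phi u,\phi v).
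\]
By \S\ref{sss:MV}, the subcategories $\cN_U$ generate $\cN$ as a thick subcategory, so $\phi$ is fully faithful. The same holds for $\cN'$, so $\phi$ is essentially surjective. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:end}

\subsubsection{} The first assertion is Proposition \ref{prop:commutant}. It makes $\cM$ a bimodule, and gives an adjunction
\[
(-)\otimes_{\HH(Z)}\cM:\HH(Z)\MOD\rightleftarrows\cA\MOD:\Fun_\cA(\cM,-).
\]
The category $\cM$ is compactly generated, hence dualizable. By Proposition \ref{prop:linear}(b), the right adjoint commutes with colimits and with tensoring by dg categories, as does the left adjoint.

The unit
\[
\cC\to\Fun_\cA\big(\cM,\cC\otimes_{\HH(Z)}\cM\big)
\]
is an equivalence for $\cC=\HH(Z)$, by Proposition \ref{prop:commutant}. It is therefore an equivalence for every free module $\cC_0\otimes\HH(Z)$, and then for every module by the bar resolution. By a triangle identity, the right adjoint takes the counit to an equivalence. By Proposition \ref{prop:conservative}, the counit is itself an equivalence.

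The two functors are thus inverse to each other. Since they are $\dgCat$-linear, they give an equivalence of $(\infty,2)$-categories. \qed

\end{document}
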